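\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\He}{\mathrm{He}}

\begin{document}

\centerline{\LARGE \bf Non-ergodicity of the Two-Body Random Ensemble:}
\vspace*{.2cm}
\centerline{\LARGE \bf Centroid, Width and Skewness}
\vspace*{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Flores, Horoi, M\"uller and Seligman conjectured, on numerical grounds, that
the non-ergodicity of the two-body random ensemble comes mainly from the
centroids and widths of the spectra. We prove this for the smooth level
density and for its contribution to the number variance. The proof keeps
angular momentum and isospin exactly and covers large shells at finite
filling. For a shell of $\Omega$ states, fixing the two moments reduces the
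non-ergodic variance by a factor of at least $\Omega^2$, up to logarithms.
The two moments do not, however, exhaust the two leading orders. In shells
with inequivalent orbits, away from half filling, the skewness can fluctuate
at the same order as the width. We give an exact criterion for this and
explicit asymptotic variances. These yield a replacement for French's
correction that holds for sharp windows containing any vanishing fraction of
the levels. With split single-particle levels the width always dominates the
higher moments.
\end{abstract}

\section{Introduction}

The two-body random ensemble (TBRE) was introduced around 1970
\cite{FW,BF} as a shell-model counterpart of the Gaussian orthogonal ensemble
(GOE). It has far fewer independent matrix elements than levels. Its members
therefore differ in their smooth level densities, and an average over the
ensemble need not agree with an average along one spectrum. The following is
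known about this non-ergodicity.
\begin{enumerate}
\item The mean level density is close to a Gaussian \cite{Ger,MF}. French
related ensemble and spectral averages through the variance of the mean
spacing \cite{Fre,Bro}.

\item Flores, Horoi, M\"uller and Seligman \cite{FHMS} found numerically, in
the $2s$--$1d$ shell, that French's correction requires re-centered spectra
and fails at long range. They also found that fixing both centroid and width
nearly restores the GOE number variance. They conjectured that these two
moments account for the non-ergodicity, and cautioned that this could fail at
higher accuracy.

\item Fluctuations of the level density have been expanded in Hermite or
$q$-Hermite modes for embedded ensembles \cite{Bro,Kota} and for the
Sachdev--Ye--Kitaev (SYK) model \cite{JV}; see also \cite{GHST,BBNR}. For the
SYK model there are proofs of a central limit theorem for linear statistics
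\cite{FTW}, and of a mesoscopic law with a full expansion of the mean density
\cite{BC}. These models do not conserve angular momentum.

\item For the TBRE with its symmetries, Papenbrock and Weidenm\"uller
\cite{PW} identified the operator that dominates the centroid and studied the
widths. They noted that ergodicity was undecided even for a single orbit with
$j\to\infty$.
\end{enumerate}

We know of no proof of the conjecture in item 2 and of no determination of
what remains after the two moments are fixed. Both problems are treated here
for the TBRE at fixed particle number, spin and isospin, in the limit of large
shells. The symmetries change the answer. Different orbits scatter at
different rates, and this gives the skewness a term linear in the interaction.
The term is absent when all single-particle states are equivalent.

Section 2 defines the ensemble and three explicit random variables that govern
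its fluctuations. Section 3 states the results and applies them to several
shells. Sections 4 and 5 contain the proofs. Section 6 deals with split
single-particle levels, and section 7 concludes.

\section{Definition of the TBRE for large shells}

A shell consists of $s$ orbits of equal parity with isospin $1/2$ and
half-odd angular momenta $j_1,\dots,j_s$, which need not be distinct. Put
\[
\Omega_r=2(2j_r+1),\qquad \Omega=\sum_r\Omega_r,\qquad j=\max_r j_r .
\]
The antisymmetric two-particle space splits into channels $\Gamma=(J',T')$.
Channel $\Gamma$ contains $d_\Gamma$ multiplets of dimension
$[\Gamma]=(2J'+1)(2T'+1)$. They are labelled by the pairs $r\le r'$ that can
couple to $\Gamma$, and for such a pair we write $\Gamma\in rr'$.

In each channel the interaction $V$ is an independent
$d_\Gamma\times d_\Gamma$ GOE matrix, with variance $\lambda^2$ off the
diagonal and $2\lambda^2$ on it. The number of random variables is
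$M=\sum_\Gamma d_\Gamma(d_\Gamma+1)/2$. The strength only sets the unit of
energy, and we take $\lambda^2=1/(s^2\Omega)$.

Let $E_1,\dots,E_D$ be the levels of $n$ particles with total spin $J$ and
isospin $T$, one for each multiplet, where $2J\equiv2T\equiv n$ modulo $2$.
Their centroid is $E_c$ and their standard deviation, or width, is $\sigma$.
We write $\E$ for the ensemble average and put $\bar\sigma^2=\E\sigma^2$,
$\nu=n/\Omega$ and $y=\nu(1-\nu)$.

We let $\Omega\to\infty$ and assume that, for a fixed constant $A$,
\begin{equation}\label{hyp}
\begin{gathered}
j\le \frac As\sum_rj_r,\qquad j\le As\min_rj_r,\\
A^{-1}\le\nu\le1-A^{-1},\qquad J\le Aj\sqrt\Omega,\qquad T\le A\sqrt\Omega .
\end{gathered}
\end{equation}
This includes a single orbit with $j\to\infty$, the oscillator major shells
$j_r=r-\frac12$, and any number of copies of a fixed shell. The quantum
numbers range from their lowest values to those of a typical state. For
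identical nucleons one omits the isospin throughout.

Positive constants $C,c$ may depend on $A$ and on fixed test functions. We
write $X\asymp Y$ for $cY\le X\le CY$, and $X\lesssim Y$ for
$X\le C(\log\Omega)^CY$. The operator norm is $\|\cdot\|$ and the
Hilbert--Schmidt norm is $\|\cdot\|_2$.

By (\ref{hyp}), $\Omega\asymp sj$. There are at most $Cj$ channels, with
$[\Gamma]\le Cj$ and $d_\Gamma\le s^2$, while
$\sum[\Gamma]d_\Gamma=\binom\Omega2$. Hence at least $cj$ channels have
$[\Gamma]\asymp j$ and $d_\Gamma\asymp s^2$. It follows that
\[
M\asymp s^4j,\qquad \E\Tr V^2\asymp\Omega,\qquad
\alpha^2:=\Omega/M\asymp\lambda^2j\asymp s^{-3}.
\]
In terms of the $M$ standard Gaussian variables $g$ we have
$\|V\|_2^2=\sum2\lambda^2[\Gamma]g^2$. The Gaussian Poincar\'e inequality
therefore gives
\begin{equation}\label{poin}
\Var F(V)\le C\alpha^2\,\E\|\nabla F\|^2 .
\end{equation}
Here $\|\nabla F\|$ is the largest modulus of the derivative along an
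invariant Hermitian $V'$ with $\|V'\|_2=1$. ``Invariant'' always refers to
rotations in space and isospace.

For a one-body operator $e$ let $\hat e=e\otimes1+1\otimes e$, acting on
antisymmetric pairs. Define the partial trace $\partial$ by
$\Tr(e\,\partial X)=\Tr(\hat eX)$. Since
$\|\hat e\|_2^2=(\Omega-2)\|e\|_2^2+|\Tr e|^2$, we have
$\|\partial X\|_2\le\sqrt{2\Omega}\|X\|_2$. For Hermitian $X$, positivity gives
$\|\partial X\|\le\Omega\|X\|$.

Let $p$ be the traceless part of $\partial V$, which is the monopole field of
the interaction. Let $B=\partial(\E V^2)$. This operator is diagonal, and on
orbit $r$ it equals
\begin{equation}\label{B}
B_r=\frac{\lambda^2}{\Omega_r}\sum_{r'}(1+\delta_{rr'})
\sum_{\Gamma\in rr'}[\Gamma](d_\Gamma+1).
\end{equation}
Thus $B_r$ is the total scattering strength of a state in that orbit. We have
$B_r\le C$ and $\Tr B\asymp\Omega$. The relative variance of this strength
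over the shell is
\[
\chi^2=\frac{\Omega\Tr B^2}{(\Tr B)^2}-1\le C .
\]

With $Q=y\nu^2\Tr p^2+y^2\Tr V^2$ and $\bar Q=\E Q$, define
\begin{equation}\label{xi}
\xi_1=\frac{\nu^2\Tr V}{\bar Q^{1/2}},\qquad
\xi_2=\frac{Q-\bar Q}{2\bar Q},\qquad
\xi_3=\frac{\nu y^2(1-2\nu)}{2\bar Q^{3/2}}\Tr(pB),
\end{equation}
and put $v_k=\E\xi_k^2$. These quantities involve only one- and two-particle
traces and do not depend on $J$ or $T$. The variables $\xi_1$ and $\xi_3$ are
Gaussian. They are uncorrelated with $\xi_2$, which is even in $V$.

If $s_2\le s^2$ is the number of ordered pairs $(r,r')$ with $j_r=j_{r'}$,
then
\begin{equation}\label{orders}
\begin{gathered}
v_1\asymp\frac{\Omega^2}M,\qquad
v_3\asymp\frac{(1-2\nu)^2\chi^2}M,\\
c\Big(\frac1M+\frac{s-1}{s^6}\Big)\le v_2\le
C\Big(\frac1M+\frac{s_2}{s^6}\Big)\le C\alpha^2 .
\end{gathered}
\end{equation}
To prove this, take a traceless $e$ that has a constant real value $e_r$ on
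each orbit. Then
\begin{equation}\label{mono}
\Var\Tr(pe)=2\lambda^2\sum_{r\le r'}(e_r+e_{r'})^2\sum_{\Gamma\in rr'}[\Gamma]^2
\asymp\alpha^2\Omega\Tr e^2 .
\end{equation}
The upper bound is (\ref{poin}), and it holds for every Hermitian $e$. For the
lower bound, note that a pair of orbits has at most
$\min(\Omega_r,\Omega_{r'})$ channels. By Cauchy--Schwarz,
$\sum_{\Gamma\in rr'}[\Gamma]^2\ge c\,\Omega_r\Omega_{r'}^2$. Now use
$\sum_r\Omega_r(e_r+e_{r'})^2\ge\Tr e^2$ and
$\sum_{r'}\Omega_{r'}^2\ge\Omega^2/s$.

The covariance operator of $p$ thus has rank at most $s_2$, norm at most
$C\alpha^2\Omega$, and at least $s-1$ eigenvalues above $c\alpha^2\Omega$.
Consequently $\bar Q\asymp\Omega$ and
\[
c(s-1)\alpha^4\Omega^2\le\Var\Tr p^2\le Cs_2\alpha^4\Omega^2 .
\]
Directly from the definition,
\[
\Var\Tr V=2\lambda^2\sum_\Gamma[\Gamma]^2d_\Gamma\asymp\alpha^2\Omega^2,\qquad
\Var\Tr V^2=4\lambda^4\sum_\Gamma[\Gamma]^2d_\Gamma(d_\Gamma+1)
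\asymp\frac{\Omega^2}M .
\]
Non-negative quadratic forms in Gaussian variables have non-negative
covariance. This gives the bounds on $v_1$ and $v_2$. The estimate of $v_3$ is
(\ref{mono}) applied to the traceless part of $B$.

\section{Non-ergodicity in the center of the spectrum}

Let $\rho$ be the standard Gaussian density, and let $\He_1=x$, $\He_2=x^2-1$,
$\He_3=x^3-3x,\dots$ be the Hermite polynomials. For a real Schwartz function
$f$ put
\[
f_k=\int f\,\He_k\,\rho\,dx,\qquad
X_f=\frac1D\sum_if\Big(\frac{E_i-E_c}\sigma\Big).
\]
The variable $X_f$ probes the level density of one member after its centroid
and width have been fixed.

\begin{theorem}
Under (\ref{hyp}), the centroid and width satisfy
\begin{equation}\label{T1a}
\E\Big(\frac{E_c}{\bar\sigma}-\xi_1\Big)^2\lesssim\frac{v_1}\Omega,\qquad
\E\Big(\frac{\sigma^2}{\bar\sigma^2}-1-2\xi_2\Big)^2
\lesssim\frac{v_2}{\sqrt\Omega}.
\end{equation}
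Uniformly on bounded sets of Schwartz functions, $\E X_f\to f_0$ and
\begin{equation}\label{T1b}
\Var X_f\lesssim\frac1M,\qquad
\Var(X_f-f_3\xi_3)\lesssim\frac{v_2}{\sqrt\Omega}.
\end{equation}
\end{theorem}

We turn to the number variance. Let $x_i$ be the levels on one of the three
scales listed in Theorem 2. Let ${\cal N}(x)$ count the $x_i$ in the sharp
window $[x,x+L/(D\rho(x))]$, whose nominal content is $L$ levels. The position
$x$ is averaged with a fixed smooth probability density $w$ of compact
support, and $\langle\cdot\rangle$ denotes this average. With
$\delta{\cal N}={\cal N}-\E{\cal N}$, define
\[
\Sigma_e^2(L)=\E\langle\delta{\cal N}^2\rangle,\qquad
\Sigma_K^2(L)=\E\min_{\deg q\le K}\langle(\delta{\cal N}-q)^2\rangle .
\]

The first quantity is the ensemble number variance. In the second, a
polynomial trend is fitted to each member and removed; this is the form of
individual unfolding that we use. For $K=0$ one subtracts only the ensemble
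variance of the mean count, which is the leading term of French's correction.
Let $\Pi_K$ be the orthogonal projection in $L^2(w)$ onto polynomials of
degree at most $K$.

\begin{theorem}
Assume (\ref{hyp}), fix $K\ge0$, and let $L>0$ vary in any way with
$L/D\to0$.

(a) For raw spectra, $x_i=E_i/\bar\sigma$, and if $v_1\to0$,
\[
\Sigma_e^2-\Sigma_K^2=L^2\big[v_1\langle(\Pi_K\He_1)^2\rangle+o(v_1)\big].
\]

(b) For re-centered spectra, $x_i=(E_i-E_c)/\bar\sigma$, and if $v_2\to0$,
\[
\Sigma_e^2-\Sigma_K^2=L^2\big[v_2\langle(\Pi_K\He_2)^2\rangle
+v_3\langle(\Pi_K\He_3)^2\rangle+o(v_2)\big].
\]

(c) For re-centered spectra of unit width, $x_i=(E_i-E_c)/\sigma$,
\[
\Sigma_e^2-\Sigma_K^2=L^2\big[v_3\langle(\Pi_K\He_3)^2\rangle+o(v_2)\big].
\]
In case (c) we also have $\Sigma_e^2-\Sigma_K^2\lesssim L^2/M$, and
$\Sigma_e^2\ge L^2\Omega^{-13}$ for large $\Omega$.
\end{theorem}

These results have three consequences. First, the conjecture of \cite{FHMS}
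holds in a quantitative form. The variance $v_1\asymp\Omega^2/M$ of the raw
ensemble is reduced to at most $1/M$, up to logarithms. The reduction is never
complete. By the last bound in (c), $\Sigma_e^2$ exceeds the logarithmic GOE
value once $L\ge\Omega^7$, although $D$ is exponentially large in $\Omega$.

Second, compare (b) and (c) for $K\ge3$, where the projections can be dropped.
Normalizing the widths removes all but a vanishing fraction of the excess left
by re-centering if and only if
\begin{equation}\label{crit}
\frac{v_3}{v_2}\asymp\frac{(1-2\nu)^2\chi^2}{Mv_2}\longrightarrow0 .
\end{equation}
This holds at half filling, and whenever all $j_r$ are equal. If $v_3/v_2$
stays bounded below, normalizing the widths gains only a constant factor.
Centroid, width and skewness together always give the density to accuracy
$o(\sqrt{v_2})$.

The origin of $\xi_3$ is simple. The field $p$ shifts a configuration
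according to its orbit occupancies. The width of the configuration depends on
the same occupancies through $B$, with a Pauli factor $1-2\nu$. The
correlation of shift and width skews the spectrum. A related correlation,
between configuration centroids and asymmetries, was seen numerically for
realistic interactions in \cite{TJ}.

Third, both limitations of French's correction found in \cite{FHMS} appear in
Theorem 2. Let $w$ be even. Then $\Pi_0\He_1=0$, so the correction misses the
whole leading term in (a) unless the spectra are re-centered. After
re-centering it still misses
\[
\Sigma_0^2-\Sigma_3^2=L^2\big[v_2(\langle x^4\rangle-\langle x^2\rangle^2)
+v_3\langle\He_3^2\rangle+o(v_2)\big].
\]

\begin{table}[ht]
\caption{Orders of magnitude for three families of shells}
\label{tab}
\begin{center}
\begin{tabular}{|l||c|c|c|c|}
\hline
 & $M$ & $v_1$ & $v_2$ & $v_3$\\
\hline\hline
single orbit & $\Omega$ & $\Omega$ & $\Omega^{-1}$ & $0$\\
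\hline
oscillator shell & $\Omega^{5/2}$ & $\Omega^{-1/2}$ & $\Omega^{-5/2}$ &
$(1-2\nu)^2\Omega^{-5/2}$\\
\hline
copies of the $sd$ shell & $\Omega^4$ & $\Omega^{-2}$ & $\Omega^{-4}$ &
$(1-2\nu)^2\Omega^{-4}$\\
\hline
\end{tabular}
\end{center}
\end{table}

Table \ref{tab} shows that both alternatives in (\ref{crit}) occur. For a
single orbit the centroids scatter over many widths. At finite filling, the
limit considered in \cite{PW} is therefore not ergodic even in the level
density. The table follows from (\ref{orders}) once we check that $\chi^2$ has
a positive limit in the last two families.

In an oscillator shell, $d_\Gamma=\frac12s^2(a(J'/s)+o(1))$. Here $a(z)$ is
the area of the part of the unit square where $|x-x'|<z<x+x'$. It equals
$2z-\frac32z^2$ on $[0,1]$ and $\frac12(2-z)^2$ on $[1,2]$. By (\ref{B}), when
$j_r/s\to x>0$ the strength $B_r$ tends to a constant multiple of
\[
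F(x)=\frac1x\int_0^1dx'\int_{|x-x'|}^{x+x'}z\,a(z)\,dz .
\]
This function is continuous, with $F(0+)=7/12$ and $F(1)=7/20$. Hence $\chi^2$
has a positive limit.

For $\ell$ copies of the orbits $\frac12,\frac32,\frac52$, the ratio
$2d_\Gamma/\ell^2$ tends to $3,7,8,6,3,1$ for $J'=0,\dots,5$. The three values
of $B_r/(\lambda^2\ell^3)$ then tend to $167/2$, $297/4$ and $178/3$, so again
$\chi^2$ has a positive limit. The sums of section 2 give
\[
\bar Q\sim820\,y^2\lambda^2\ell^4,\quad
\Var\Tr V^2\sim46640\,\lambda^4\ell^4,\quad
\Var\Tr(pB)\approx1.526\times10^6\lambda^6\ell^8 .
\]
To leading order $p$ consists of three $\ell\times\ell$ GOE blocks, each
repeated $\Omega_r$ times, with off-diagonal variance
$\lambda^2\Omega_r^{-2}\sum_{r'}\sum_{\Gamma\in rr'}[\Gamma]^2$. This gives
$\Var\Tr p^2\approx1.608\times10^6\lambda^4\ell^4$. The covariance of
$\Tr p^2$ with $\Tr V^2$ is at most $C\alpha^2\E\Tr p^2$, which is of lower
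order. With rounded constants,
\[
\frac{v_3}{v_2}\longrightarrow
\frac{(1-2\nu)^2}{25.06\,(1-\nu)^2+864.0\,\nu^2}.
\]
At the filling $\nu=1/3$ of \cite{FHMS} this is about $10^{-3}$. Their
calculation has $\ell=1$, so the comparison is only indicative. It suggests
that two moments worked so well there because of a small constant.

\section{Cumulants at fixed spin and isospin}

The proofs rest on bounds for the cumulants of an individual member and for
their gradients. The Poincar\'e inequality then turns the gradient bounds into
variances.

\paragraph{Size of the interaction.}
We use the orthogonal decomposition \cite{CFT}
\[
V=\bar V+\frac{\hat p}{\Omega-2}+W,\qquad
\bar V=\binom\Omega2^{-1}\Tr V,\qquad\partial W=0 .
\]
On $n$-particle states the Hamiltonian is $\binom n2\bar V+H_1+H_2$, with
\[
H_1=\sum h_{aa'}\psi_a^\dagger\psi_{a'},\quad h=\frac{n-1}{\Omega-2}\,p,\quad
H_2=\frac14\sum W_{ab,a'b'}\psi_a^\dagger\psi_b^\dagger\psi_{b'}\psi_{a'} .
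\]
Let $W[e]_{aa'}=\sum_{bb'}W_{ab,a'b'}e_{b'b}$, so that $W[1]=\partial W=0$.
Let $\|W\|_{ph}$ be the norm of $e\mapsto W[e]$ with respect to $\|\cdot\|_2$.
Define $R$ as the least number $\ge1$ such that
\begin{equation}\label{R}
\|V\|\le\frac R{\sqrt\Omega},\qquad\|W\|_{ph}\le\frac R{\sqrt s},\qquad
\|h\|\le R,\qquad\|V-W\|_2\le\frac R{\sqrt s}.
\end{equation}
We claim that
\begin{equation}\label{tail}
\mathbb P(R>t)\le C\Omega e^{-ct^2}.
\end{equation}
In particular every fixed moment of $R$ is $\lesssim1$.

Suppose a centered Gaussian $d\times d$ matrix has variance at most
$\varsigma^2$ between any two unit vectors. By the standard net argument
\cite{Ver}, its norm exceeds $C\varsigma(\sqrt d+t)$ with probability at most
$Ce^{-t^2}$. By Schur's lemma, each of the first three operators in (\ref{R})
reduces to at most $Cj$ such blocks.
\begin{itemize}
\item For $V$ we have $d\le s^2$ and $\varsigma=C\lambda$.
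\item For $W[\cdot]$ we have $d\le s^2$, because an ordered pair of orbits
carries each multipole at most once. Since $W$ is an orthogonal projection of
$V$, (\ref{poin}) gives $\varsigma=C\alpha$.
\item For $h$ we have $d\le s$. A matrix element of the block of $p$ with
angular momentum $j_r$ is $\Tr(pe)/\Omega_r$, where $\|e\|_2^2=\Omega_r$. So
$\varsigma^2\le C\alpha^2\Omega/\Omega_r\le C/s$ by (\ref{hyp}).
\end{itemize}
Finally, $V-W$ is a Gaussian vector of dimension at most $s^2$ with covariance
at most $C\alpha^2$. A union bound proves (\ref{tail}).

From (\ref{R}) we obtain
\[
\|h\|_2\le R\sqrt{\Omega/s},\qquad\|W\|\le CR/\sqrt\Omega,\qquad
\|W\|_2\le CR\sqrt\Omega .
\]
Split the four indices of $W$ into two non-empty groups and read $W$ as a
matrix. Its norm is then at most $CR$. Indeed, a split into two pairs gives
$2\|W\|$ or $\|W\|_{ph}$, and a split into one and three indices gives
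$\|2\partial(W^2)\|^{1/2}$.

A variation $V'$ with $\|V'\|_2=1$ changes $W$ and $h$ by amounts satisfying
\[
\|W'\|_2\le1,\qquad\|h'\|_2\le\sqrt\Omega .
\]
For $s=1$ we have $h=h'=0$.

\paragraph{The cumulant bound.}
Let $\kappa_k$ be the cumulants of the levels of $H_1+H_2$ in the sector
$(n,J,T)$, so that $\kappa_2=\sigma^2$. Let $\kappa_k^0$ be the cumulants in
the state $\omega_0$ in which each single-particle state is occupied
independently with probability $\nu$. Put $|F|_*=|F|+\|\nabla F\|$, which is
submultiplicative. Let $\zeta=s^{-1/2}$ for $s\ge2$ and $\zeta=\Omega^{-1/2}$
for $s=1$. We write $\Lambda_k$ for any bound of the form $(CkR)^{Ck}$.

\begin{proposition}
For large $\Omega$, every $V$ and $1\le k\le\sqrt\Omega$,
\begin{align}
|\kappa_k^0|_*&\le\Lambda_k\,\Omega^{\max(2,\lceil k/2\rceil)/2},\label{P1}\\
|\kappa_k-\kappa_k^0|_*&\le\Lambda_k\,\Omega^{\lfloor k/2\rfloor/2},\label{P2}\\
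\|\nabla(\kappa_2-\kappa_2^0)\|&\le\Lambda_2\,\zeta\sqrt\Omega .\label{P3}
\end{align}
\end{proposition}

\noindent{\it Proof. Step 1: projection.}
Let $m_a$ and $\tau_a$ be the spin and isospin projections of state $a$. For
$\theta\in[-\pi,\pi]^3$ put
\[
\phi_a=\theta_0+\theta_1m_a+\theta_2\tau_a,\qquad
|\theta|=|\theta_0|+j|\theta_1|+|\theta_2| .
\]
On Fock space define
\[
G_\theta=\prod_a\big[(1-\nu)\psi_a\psi_a^\dagger
+\nu e^{i\phi_a}\psi_a^\dagger\psi_a\big],\qquad
\Phi(\theta)=\Tr G_\theta=\prod_a(1-\nu+\nu e^{i\phi_a}).
\]
Let $X$ be invariant and conserve particle number. By orthogonality of
characters, its trace in the sector is a constant times
\begin{equation}\label{weyl}
\int d^3\theta\;e^{-in\theta_0}
\sin\big((J+\tfrac12)\theta_1\big)\sin\tfrac{\theta_1}2\,
\sin\big((T+\tfrac12)\theta_2\big)\sin\tfrac{\theta_2}2\;\Tr(G_\theta X).
\end{equation}

We have $|1-\nu+\nu e^{i\phi}|\le e^{-y(1-\cos\phi)}$. The mean of
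$\cos\phi_a$ over orbit $r$ is
\[
\cos\theta_0\,\cos\frac{\theta_2}2\;
\frac{\sin((j_r+\frac12)\theta_1)}{(2j_r+1)\sin(\theta_1/2)} .
\]
The second factor is non-negative, and the third lies between $-\frac12$ and
$1-c\min(1,j_r^2\theta_1^2)$. By (\ref{hyp}), the orbits with $j_r\ge j/(2A)$
contain a fixed fraction of all states. Therefore
\[
\sum_a(1-\cos\phi_a)\ge c\,\Omega\min(1,|\theta|^2),\qquad
|\Phi(\theta)|\le e^{-c\Omega\min(1,|\theta|^2)} .
\]

On $|\theta|\le1$ introduce the variables
\[
u_0=\theta_0(y\Omega)^{1/2},\quad
u_1=\theta_1\Big(y\sum_a m_a^2\Big)^{1/2},\quad
u_2=\theta_2(y\Omega/4)^{1/2},
\]
noting that $\sum m_a^2\asymp\Omega j^2$. Taylor expansion gives
\[
e^{-in\theta_0}\Phi=\exp\big(-|u|^2/2+O(\Omega|\theta|^3)\big).
\]
Take $X=1$ in (\ref{weyl}) and remove a constant factor, which is at least
$\Omega^{-C}$. The integrand is then bounded by $Cu_1^2u_2^2e^{-c|u|^2}$. On
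compact sets it differs by $o(1)$ from
\[
u_1u_2\,\frac{\sin\eta_1u_1}{\eta_1}\,\frac{\sin\eta_2u_2}{\eta_2}\,
e^{-|u|^2/2},
\]
where $\eta_1,\eta_2$ are bounded by (\ref{hyp}). The integral of this function
is $(2\pi)^{3/2}e^{-(\eta_1^2+\eta_2^2)/2}\ge c$. The normalized integrand on
$|\theta|\le1$ is thus a complex measure $\mu$ of total mass one, and
\begin{equation}\label{mu}
\int\vartheta^q\,d|\mu|\le(Cq)^q\quad(q\ge1),\qquad
\vartheta=1+\sqrt\Omega\,|\theta| .
\end{equation}

If $X$ is a product of at most $4k$ field operators, all but $4k$ factors of
$\Phi$ survive in $\Tr(G_\theta X)$. For $|\theta|>1$ this trace is therefore
at most $e^{-c\Omega+Ck}$ in modulus. Put
$\omega_\theta(X)=\Tr(G_\theta X)/\Phi(\theta)$. The $k$-th moment in the
sector is then
\[
\int\omega_\theta\big((H_1+H_2)^k\big)\,d\mu ,
\]
with an error at most $(CR\Omega)^{Ck}e^{-c\Omega}$ in $|\cdot|_*$. The
resulting error in $\kappa_k$ is at most $\Lambda_ke^{-c\Omega}$ for
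$k\le\sqrt\Omega$, and we omit it below.

Let $\kappa_l(\theta)$ be the cumulants in $\omega_\theta$, and let
$\Delta_l=\kappa_l(\theta)-\kappa_l^0$. As formal power series,
\begin{equation}\label{total}
\sum_k(\kappa_k-\kappa_k^0)\frac{x^k}{k!}
=\log\int\exp\Big(\sum_l\Delta_l\frac{x^l}{l!}\Big)d\mu .
\end{equation}

\noindent{\it Step 2: diagrams.}
Wick's theorem holds for $\omega_\theta$. Its contractions are the diagonal
matrices $\nu_\theta$ and $1-\nu_\theta$, where
\[
(\nu_\theta)_a=\frac{\nu e^{i\phi_a}}{1-\nu+\nu e^{i\phi_a}}
=\nu+iy\phi_a+O(|\theta|^2).
\]
All vertices are even, so a diagram factorizes over its connected components.
Hence $\kappa_l(\theta)$ is the sum of the connected diagrams with $l$
vertices $h$ or $W$. There are at most $(Cl)^{2l}$ of them.

Write $\delta\nu=\nu_\theta-\nu$, so that $\|\delta\nu\|_2\le C\vartheta$. A
vertex $W$ contracted with itself becomes the one-body vertex
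$U=W[\nu_\theta]=W[\delta\nu]$. This vertex and its variation satisfy
\[
\|U\|_2\le CR\vartheta/\sqrt s,\qquad\|U'\|_2\le C\vartheta .
\]
For $l=1$ we have $\kappa_1^0=0$ and
$\Delta_1=\Tr(h\,\delta\nu)+\frac12\Tr(U\delta\nu)$. Both $h$ and $h'$ are
invariant and traceless, so the term of $\delta\nu$ linear in $\phi$ drops out
of the first trace. Thus $|\Delta_1|_*\le CR\vartheta^2$.

For $l\ge2$ a diagram is a contraction of tensors $h,U,W$ along a connected
graph without loops, in which every degree is $2$ or $4$. Orient the edges
without directed cycles, and read each tensor as a matrix from its incoming to
its outgoing indices. The diagram is then a product of these matrices, each
tensored with an identity, and of bounded contractions. Its modulus is at most
$C^l$ times the product of their norms. At a source or sink the norm is the
Euclidean norm of the tensor. Mingo and Speicher \cite{MS} used this idea for
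sums over graphs of matrices.

Let $\mathsf u\ne\mathsf v$ be vertices that are not cut vertices. We need
two facts.
\begin{itemize}
\item[(i)] There is an acyclic orientation in which $\mathsf u$ is the only
source and there are at most $\max(1,\lfloor(l-1)/2\rfloor)$ sinks.
\item[(ii)] There is one in which $\mathsf u$ is the only source, $\mathsf v$
is a sink, and there are at most $\lfloor l/2\rfloor-1$ other sinks.
\end{itemize}
All degrees are even, so there are no bridges. A cut vertex therefore has
degree $4$ and lies in exactly two blocks (maximal subgraphs without a cut
vertex). Root the tree of blocks at $\mathsf u$. The entry of a block is
$\mathsf u$ for the root block, and otherwise its cut vertex nearest to
$\mathsf u$. Choose another cut vertex of the block as its exit if there is
one. If not, call the block terminal and choose any other vertex as its exit.

By the $st$-numbering theorem \cite{LEC}, a block has an acyclic orientation
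with any two prescribed vertices as its only source and its only sink. (Add an
edge between them if necessary, and delete it afterwards.) Orient each block
from entry to exit. The sinks of the whole graph are then the exits of the
terminal blocks. If there is more than one block, each terminal block has its
own entry and its own exit, and these differ from $\mathsf u$. This proves
(i). For (ii), make $\mathsf v$ the exit of its block. Each other sink then
accounts for two vertices different from $\mathsf u$ and $\mathsf v$.

Now count powers of $\Omega$, leaving aside factors $CR\vartheta$. A vertex
$h$ or $W$ costs $\sqrt\Omega$ as a source or sink, and $1$ otherwise. The
vertices $U$, $U'$ and $W'$ cost $1$ in any position. A vertex $h'$ costs
$\sqrt\Omega$. A derivative of a diagram contains at most one $h'$, and we
always take it as the source.

By (i), a diagram without $U$ costs at most
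$\Omega^{\max(2,\lceil l/2\rceil)/2}$, and so does its derivative. At
$\theta=0$ there are no other diagrams, which proves (\ref{P1}). Subtracting
the value at $\theta=0$ inserts $\delta\nu$ on one edge and gains
$\|\delta\nu\|\le C\vartheta/\sqrt\Omega$. The cost is then at most
$\Omega^{\lfloor l/2\rfloor/2}$.

For a diagram containing $U$, use (ii) with $U$ as a sink if $h'$ is present.
Otherwise use (i) with $U$ as the source. The cost is again at most
$\Omega^{\lfloor l/2\rfloor/2}$. We have shown that
\[
|\Delta_l|_*\le\Lambda_l\,\vartheta^{2l}\,\Omega^{\lfloor l/2\rfloor/2}
\qquad(l\ge1).
\]

\noindent{\it Step 3: summation.}
By (\ref{total}), $\kappa_k-\kappa_k^0$ is a sum of at most $(Ck)^{Ck}$ signed
terms. Each is a product of $\mu$-integrals of products of the $\Delta_l$, and
the orders $l$ add up to $k$. Now (\ref{mu}) gives (\ref{P2}).

For (\ref{P3}), the terms containing $\Delta_1$ have gradient at most
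$\Lambda_2$. The diagrams of $\Delta_2$ have vertices $WW$, $UU$, $hh$ or
$hU$. The first two have gradient at most $CR\vartheta^2$. The last two vanish
for $s=1$. For $s\ge2$ their derivatives are bounded by
\[
C\big(\|h'\|_2\|h\|_2|\theta|+\|h'\|_2\|U\|_2+\|h\|_2\|U'\|_2\big)
\le CR\vartheta\sqrt{\Omega/s}.
\]
This completes the proof. \hfill$\Box$

\paragraph{Centroid and width.}
For $s\ge2$, (\ref{orders}) gives $Mv_2\ge c(1+j/s)$, and
$s+j\ge c\sqrt\Omega$. For $s=1$ it gives $Mv_2\ge c$. In both cases
\begin{equation}\label{zeta}
\zeta^2/M\le Cv_2/\sqrt\Omega .
\end{equation}
Wick's theorem gives $\kappa_2^0=y\Tr h^2+y^2\Tr W^2$. Since
$h=\nu(1+O(1/\Omega))p$ and $\Tr W^2=\Tr V^2-\|V-W\|_2^2$, we have
$|\kappa_2^0-Q|_*\le CR^2$. By (\ref{P2}), (\ref{P3}) and (\ref{poin}),
\[
|\bar\sigma^2-\bar Q|\lesssim\sqrt\Omega,\qquad
\Var(\sigma^2-Q)\lesssim\alpha^2\zeta^2\Omega=\Omega^2\zeta^2/M .
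\]
With (\ref{zeta}) this proves the second bound in (\ref{T1a}). The first
follows from $E_c=\nu^2(1+O(1/\Omega))\Tr V+\kappa_1$, because $\kappa_1$ has
mean zero and variance $\lesssim\alpha^2\asymp v_1/\Omega$.

\paragraph{Skewness.}
The third cumulant in $\omega_0$ is
\begin{equation}\label{k3}
\kappa_3^0=y(1-2\nu)\Tr h^3+3y^2\Tr(hW[h])
+3y^2(1-2\nu)\Tr(\hat hW^2)+\omega_0(H_2^3).
\end{equation}
To see this, note that $\omega_0$ is a trace on number-conserving operators.
Tilt it by $e^{xH_1}$. In an eigenbasis of $h$ the occupations become
$\nu_a=\nu+xyh_a+O(x^2)$. The mean of $H_2$ becomes
$\frac12x^2y^2\Tr(hW[h])+O(x^3)$. The mean of $H_2^2$ becomes
\[
\sum_{a<b,\ a'<b'}|W_{ab,a'b'}|^2\nu_a\nu_b(1-\nu_{a'})(1-\nu_{b'})+O(x^2).
\]
Differentiating at $x=0$ gives the two mixed terms in (\ref{k3}).

The first two terms of (\ref{k3}) vanish for $s=1$. For $s\ge2$ their
gradients are at most
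\[
C\sqrt\Omega\,\|h\|_2\big(\|h\|+\|W\|_{ph}\big)+C\|h\|_2^2\le CR^2\zeta\Omega .
\]
Every diagram of the last term is a triangle with doubled edges. Taking $W'$
as its source bounds the gradient by $CR^2\sqrt\Omega$.

In the remaining term write
\[
\Tr(\hat hW^2)=\Tr(hB)+\Tr(hY),\qquad Y=\partial(W^2)-B .
\]
The gradient of $\Tr(hY)$ is at most $\sqrt\Omega\,(\|Y\|_2+CR^2)$. Moreover
$\E\|Y\|_2^2\lesssim1$, for two reasons. First,
\[
\|\partial(W^2-V^2)\|_2\le C\sqrt\Omega\,\|V\|\,\|V-W\|_2\le CR^2 .
\]
Second, $\partial(V^2)-B$ has mean zero and lies in a space of dimension at
most $s^2$. Its coordinate along a unit vector $e$ has gradient at most
$2\|\hat e\|_2\|V\|\le CR$. By (\ref{poin}), its mean square norm is
$\lesssim s^2\alpha^2\le C$.

Combine these bounds with (\ref{P2}) and (\ref{poin}). Since $\kappa_3$ is odd
in $V$, we obtain
\begin{equation}\label{skew}
\E\Big(\frac{\kappa_3}{6\bar\sigma^3}-\xi_3\Big)^2
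\lesssim\frac{\zeta^2}M\le\frac{Cv_2}{\sqrt\Omega}.
\end{equation}

We also need a lower bound that holds when $\xi_3=0$:
\begin{equation}\label{low}
\E\kappa_3^2\ge c\lambda^6 .
\end{equation}
Evaluate $\kappa_3$ at the pairing force $V_0$, the projector on the $J'=0$,
$T'=1$ triplet with amplitude $(\Omega_r/\Omega)^{1/2}$ on orbit $r$. In a
Cartesian isospin basis, each of the three pair wave functions is
$\Omega^{-1/2}$ times a unitary matrix. For this interaction, therefore,
$h=0$, $\|W\|_2\le\sqrt3$ and $\|W\|_{ph}\le C/\Omega$.

Bounding every vertex by its Euclidean norm gives
$|\Delta_l|\le C\vartheta^{2l}\Omega^{-1/2}$ for $l\le3$. In
$\omega_0(H_2^3)$ the particle--hole triangles are
$O(\|W\|_2^2\|W\|_{ph})$. The particle--particle triangles give
$y^2(\nu^2+(1-\nu)^2)\Tr W^3$, and $\Tr W^3\to3$. So $\kappa_3(V_0)\ge c$.

In the variables $g$, the interaction $V_0$ has length $1/(\sqrt2\lambda)$.
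Rotate these variables so that $g_1$ points along $V_0$. The coefficient of
$g_1^3$ in the cubic form $\kappa_3$ is then at least $c\lambda^3$. Projection
on $\He_3(g_1)$ proves (\ref{low}).

\section{From cumulants to spectral statistics}

Let $\cal G$ be the event that $R\le\log\Omega$ and
$\Tr V^2\ge\frac12\E\Tr V^2$. The second condition is a lower-tail condition
on a sum of Gaussian squares with weights at most $C\alpha^2$. It fails with
probability at most $e^{-cM}$. With (\ref{tail}), the complement of $\cal G$
has probability smaller than any power of $1/\Omega$. It is negligible below,
since $X_f$ is bounded and the other variables are polynomials of fixed degree
in $V$. On $\cal G$ we have $c\Omega\le\sigma^2\lesssim\Omega$.

\paragraph{Expansion for a single member.}
Put $\gamma_k=\kappa_k/\sigma^k$, and define $\beta_k$ by the formal identity
\[
\sum_{k\ge0}\beta_kx^k=\exp\sum_{k\ge3}\gamma_k\frac{x^k}{k!}.
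\]
We claim that on $\cal G$, for each fixed $N$,
\begin{equation}\label{edge}
X_f=f_0+\sum_{k=3}^N\beta_kf_k+O(\Omega^{-N/7}),
\end{equation}
uniformly on bounded sets of Schwartz functions.

By Proposition 1,
$|\gamma_k|\le\Lambda_k\Omega^{-\lfloor k/2\rfloor/2}\le\Lambda_k\Omega^{-k/6}$
for $k\ge3$. Take $k_*=2\lfloor\Omega^\delta\rfloor$ with $\delta>0$ fixed and
small enough. Then $|\gamma_k|\le\Omega^{-k/7}$ for $3\le k\le k_*$. The
function
\[
S(t)=\exp\sum_{k=3}^{k_*}\gamma_k\frac{(it)^k}{k!}
\]
is therefore bounded by a constant on the complex disc $|t|\le\Omega^{1/7}$.

Let $Z(t)$ be the characteristic function of the standardized levels. It has
the same Taylor coefficients as $e^{-t^2/2}S(t)$ through order $k_*$. Cauchy's
estimate on the circle $|t|=\sqrt{k_*}$ bounds the $k$-th coefficient of the
latter function by $Ce^{k_*/2}k_*^{-k/2}$.

For real $t$, the Taylor remainder of $Z$ after order $k_*-1$ is at most the
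modulus of the term of order $k_*$, because $k_*$ is even. Hence
\[
|Z(t)-e^{-t^2/2}S(t)|\le Ce^{-k_*/2}\qquad\text{for real }|t|\le\sqrt{k_*}/e .
\]
On this interval, Cauchy's estimate also shows that $S$ differs from its
Taylor polynomial of degree $N$ by at most $C(|t|\Omega^{-1/7})^{N+1}$.
Integrate against the Fourier transform of $f$. Larger $|t|$ contribute less
than any power of $1/\Omega$. Since $\int f^{(k)}\rho\,dx=f_k$, we obtain
(\ref{edge}).

\paragraph{Proof of Theorem 1.}
The bounds (\ref{T1a}) were proved in section 4, and (\ref{edge}) gives
$\E X_f\to f_0$. Take $N=21$. Since $M\le C\Omega^4$, the squared error in
(\ref{edge}) is $O(1/(M\Omega))$.

Write $\beta_k=P_k/\sigma^k$. Here $P_k$ is a linear combination of products
of cumulants of orders $k_i\ge3$ with $\sum k_i=k$. In particular
$P_3=\kappa_3/6$. For $k\ge4$ every product has
$\sum\lfloor k_i/2\rfloor\ge2$. Proposition 1 thus gives
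\[
|P_3|_*\le\Lambda_3\Omega,\qquad|P_k|_*\le\Lambda_k\Omega^{k/2-1}\quad(k\ge4).
\]
By (\ref{poin}),
\[
\Var\frac{P_3}{\bar\sigma^3}\lesssim\frac1M,\qquad
\Var\frac{P_k}{\bar\sigma^k}\lesssim\frac1{M\Omega}\quad(k\ge4).
\]
On $\cal G$, replacing $\sigma$ by $\bar\sigma$ changes each $\beta_k$ by
$\lesssim\Omega^{-1/2}|\sigma^2/\bar\sigma^2-1|$. Therefore
\begin{equation}\label{three}
\Var\Big(X_f-\frac{f_3\kappa_3}{6\bar\sigma^3}\Big)\lesssim
\frac1\Omega\Big(\frac1M+\frac{\Var\sigma^2}{\bar\sigma^4}\Big).
\end{equation}
By (\ref{T1a}) and (\ref{orders}), the right side is
$\lesssim v_2/\Omega\le C/M$. This gives the first bound in (\ref{T1b}).
Together with (\ref{skew}) it gives the second. \hfill$\Box$

\paragraph{Proof of Theorem 2.}
We first extend (\ref{T1b}) to the other two scales. In cases (a) and (b),
\[
x_i=u+z\,\frac{E_i-E_c}\sigma,\qquad z=\sigma/\bar\sigma,
\]
with $u=E_c/\bar\sigma$ in (a) and $u=0$ in (b). Let $v=v_1$ in (a) and
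$v=v_2$ in (b). Recall that $v_3\le Cv_2\le Cv_1/\Omega$.

The variables $u$ and $z^2-1$ are Gaussian polynomials of degree at most two,
so their fourth moments are $O(v^2)$. Outside an event of probability $O(v^2)$
we thus have $|u|\le1$ and $|z^2-1|\le\frac12$. Apply (\ref{edge}) to
$f(u+z\,\cdot)$ and expand its Hermite coefficients about $(u,z)=(0,1)$. The
$\beta_k$ with $3\le k\le N$ tend to zero on $\cal G$, while
$\int f'\rho\,dx=f_1$ and $\int xf'\rho\,dx=f_2$. Hence
\[
\frac1D\sum_if(x_i)=X_f+f_1u+\tfrac12f_2(z^2-1)+\epsilon,\qquad
\E\epsilon^2=o(v).
\]
By Theorem 1, the variance of $D^{-1}\sum f(x_i)$ in the three cases is
\begin{equation}\label{vars}
f_1^2v_1+o(v_1),\qquad f_2^2v_2+f_3^2v_3+o(v_2),\qquad f_3^2v_3+o(v_2).
\end{equation}

Now let $q_0,\dots,q_K$ be the orthonormal polynomials for $w$. Orthogonal
projection gives the exact identity
\begin{equation}\label{pyth}
\Sigma_e^2-\Sigma_K^2=\sum_{l=0}^K\Var\langle q_l\,{\cal N}\rangle .
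\end{equation}
Although $\cal N$ counts levels in a sharp window, each average on the right
is a smooth linear statistic. To see this, put $\eta=L/D$ and
$\Psi(x)=x+\eta/\rho(x)$. For small $\eta$, the map $\Psi$ is a diffeomorphism
on a fixed open interval containing the support of $w$. For any polynomial
$q$,
\[
\langle q\,{\cal N}\rangle=\frac LD\sum_if(x_i),\qquad
f(x)=\frac1\eta\int_{\Psi^{-1}(x)}^xw(x')q(x')\,dx',
\]
with $f$ extended by zero. As $\eta\to0$, the function $f$ tends to $wq/\rho$
with all derivatives, and its support stays bounded. In particular
$f_k\to\langle q\,\He_k\rangle$. Inserting (\ref{vars}) in (\ref{pyth}) proves
the three asymptotic formulas. The first bound in (\ref{T1b}) gives the upper
bound in (c).

For the lower bound in (c), take $N=49$. The matrix
$\langle q_l\He_k\rangle$ with $0\le l,k\le49$ is invertible. For small $\eta$
we can therefore choose a polynomial $q$ of degree at most $49$, with bounded
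coefficients, such that $f_k=\delta_{k3}$ for $k\le49$. On $\cal G$ we then
have
\[
X_f=\frac{\kappa_3}{6\sigma^3}+O(\Omega^{-7}).
\]
The event $\cal G$ is symmetric under $V\to-V$, and $\Var X_f$ is at least the
mean square of the odd part of $X_f$. By (\ref{low}) and
$\lambda^6\Omega^{-3}\ge\Omega^{-12}$, this is at least
$c\,\Omega^{-12}(\log\Omega)^{-C}$. Finally, Cauchy--Schwarz gives
$\langle q^2\rangle\Sigma_e^2\ge L^2\Var X_f$. \hfill$\Box$

\section{Split single-particle levels}

The realistic ensemble (RTBRE) of \cite{FHMS} adds fixed energies
$\varepsilon_r$ to the orbits. We take $\Tr\varepsilon=0$, which only fixes the
origin of energy. We assume that the splitting and the interaction contribute
comparably to the width:
\begin{equation}\label{split}
\max_r|\varepsilon_r|\le A,\qquad\Tr\varepsilon^2\ge\Omega/A .
\end{equation}

\begin{theorem}
Under (\ref{hyp}) and (\ref{split}),
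\[
\frac{\Var\sigma^2}{\bar\sigma^4}\asymp\frac\Omega M,\qquad
\Var X_f\lesssim\frac1M .
\]
\end{theorem}

\noindent{\it Proof.}
Replace $h$ by $h+\varepsilon$. The proofs of (\ref{P1}) and (\ref{P2}) used
only that this vertex is invariant, traceless and of norm at most $CR$. Its
variation is unchanged, so both bounds remain valid.

Now $\kappa_2^0=y\Tr(h+\varepsilon)^2+y^2\Tr W^2$. Its odd part
$2y\Tr(h\varepsilon)$ has variance $\asymp\alpha^2\Omega^2$ by (\ref{mono}).
Its even part has variance at most $Cv_2\Omega^2\le C\alpha^2\Omega^2$. By
(\ref{P2}), $\Var(\kappa_2-\kappa_2^0)\lesssim\alpha^2\Omega$. Since
$\bar\sigma^2\asymp\Omega$, the first claim follows.

The derivations of (\ref{edge}), of (\ref{three}) and of
$\Var(\kappa_3/\bar\sigma^3)\lesssim1/M$ need only (\ref{P1}), (\ref{P2}) and
$\sigma^2\ge c\Omega$ on $\cal G$. They give the second claim. \hfill$\Box$

\medskip
In the RTBRE, normalizing the widths therefore gains a factor of at least
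$\Omega$, up to logarithms, for every admissible shell and filling.

\section{Conclusions}

For large shells at finite filling, the fluctuations of the smooth level
density of the TBRE are governed by the three variables (\ref{xi}). This
holds in every sector $(J,T)$ allowed by (\ref{hyp}). Fixing centroid and
width removes all but a fraction $\Omega^{-2}$ of the non-ergodic variance, up
to logarithms, which confirms the conjecture of \cite{FHMS}. Their reservation
about higher accuracy was also justified. In oscillator shells and in copies
of the $sd$ shell, away from half filling, the skewness enters at the same
order as the width. Theorem 2 gives the resulting difference between the
ensemble and the individually unfolded number variance.

Two questions remain open. We have determined that difference, but we have
not proved that the individually unfolded number variance has the GOE form.
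Our estimates also concern energies within a bounded number of widths of the
centroid, so they do not decide whether the spacings at the edge are
semi-Poisson.

\end{document}
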